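\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{notn}{Notation}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Bs}[1]{\mathsf{Bs}\vert #1\vert}
\newcommand{\PBs}[1]{\mathsf{PBs}\vert\omega_{#1}\vert}
\newcommand{\IBs}[1]{\mathsf{IBs}\vert\omega_{#1}\vert}
\DeclareMathOperator{\Hom}{Hom}
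\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Nm}{Nm}

\title[Holomorphic forms and semi-orthogonal decompositions]{Holomorphic forms and nonexistence of semi-orthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
By a theorem of Lin, one component of any semi-orthogonal decomposition of the derived category of a smooth projective variety is supported in the paracanonical base locus. We prove the same statement for a smaller locus, defined by holomorphic forms of all degrees. Viewed as polyvector fields, these forms annihilate every admissible subcategory with proper support, and so do their iterated Schouten brackets. The new locus can be empty when the paracanonical base locus has arbitrarily large dimension. As applications, we prove indecomposability for certain products and Hilbert squares whose factors have canonical base points. We also show that the Hilbert square of an irregular surface has indecomposable derived category exactly when the surface has nef canonical bundle, and that nefness is equivalent to indecomposability for varieties whose Albanese fibers have dimension at most one.
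\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety. The known obstructions to a semi-orthogonal decomposition $D(X)=\langle\cA,\cB\rangle$ come mostly from the canonical bundle and the Picard scheme. Kawatani and Okawa \cite{KO} proved that one of the two components is supported in $\Bs{\omega_X}$. Lin \cite[Theorem 1.4]{Lin} replaced this set by the paracanonical base locus
$$\PBs{X}=\bigcap_{L\in\Pic^0(X)}\Bs{\omega_X\otimes L},$$
and deduced the indecomposability of $D(S^iC)$ for a curve $C$ and $i\leq g(C)-1$.

Caucci \cite{Cau} then identified $\PBs{X}$ with the base locus of $\omega_X$ relative to the Albanese morphism, and Okawa \cite{Oka} treated all irregular surfaces with nef canonical bundle. Pirozhkov \cite{Pir2,Pir3} brought in line bundles on infinitesimal thickenings of the support of a component. He proved that $D(X)$ is indecomposable if $K_X$ is nef and $\dim\Bs{\omega_X}\leq 1$ \cite[Corollary 7.4]{Pir2}.

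The only differential forms in these criteria are those of top degree $n=\dim X$. In this paper we use forms of every degree. A $p$-form, divided by a local volume form, is a polyvector field of degree $n-p$. The forms of top degree give the local equations of the base locus. The Schouten bracket lowers the degree by one, so iterated brackets of the other forms with these equations produce new functions. We show that these functions also vanish on the support of the small component.

We allow forms that are defined only on the formal neighborhood of a closed subset $T$, with values in an algebraically trivial line bundle on that neighborhood. We call $T$ \emph{persistent} if, at each point of $T$, the resulting polyvector fields and their iterated brackets generate a proper ideal. The \emph{involutive base locus} $\IBs{X}$ is the union of the persistent subsets of the fibers of the Albanese morphism, see Definition \ref{defibs}. It is contained in $\PBs{X}$.

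\begin{thm}[= Theorem \ref{main}]
Let $X$ be a smooth projective variety and $Z=\IBs{X}$. Every semi-orthogonal decomposition $D(X)=\langle\cA,\cB\rangle$ satisfies one of the following.
\begin{enumerate}
\item $\cB$ is supported in $Z$, and $k(x)\in\cA$ for all $x\notin Z$.
\item $\cA$ is supported in $Z$, and $k(x)\in\cB$ for all $x\notin Z$.
\end{enumerate}
In particular, $D(X)$ is indecomposable if $\IBs{X}=\varnothing$.
\end{thm}

\begin{rem}
For every even $d\geq2$, Example \ref{weighted} gives a variety with ample canonical bundle and $q(X)=0$ such that $\dim\PBs{X}=d$ and $\IBs{X}=\varnothing$. There every twisted canonical form on the formal neighborhood of $\PBs{X}$ still vanishes on all of $\PBs{X}$, so the brackets are needed.
\end{rem}

The method also constrains supports without any positivity assumption.

\begin{thm}[= Theorem \ref{divisor}]
Let $\cB\subset D(X)$ be an admissible subcategory with $\Supp\cB\neq X$, and let $Y\subset\Supp\cB$ be a prime divisor. For every $L\in\Pic^0(X)$, every section of $\Omega^{n-1}_X\otimes L$ pulls back to zero on the smooth locus of $Y$.
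\end{thm}

Section 4 contains three applications. The first proves Conjectures 1.1 and 1.2 of \cite{Lin}, which relate indecomposability to minimality, for a class of varieties of arbitrary dimension.

\begin{thm}[see Theorem \ref{albanese}]
Assume that all fibers of the Albanese morphism of $X$ have dimension at most one. Then $D(X)$ is indecomposable if and only if $K_X$ is nef.
\end{thm}

The second concerns products. A single base point on one factor already gives a large base locus on the product. A finite scheme is \emph{curvilinear} if its tangent spaces have dimension at most one. The canonical base scheme of a surface is finite and curvilinear if the canonical system has no fixed part and contains a smooth curve. For surfaces, Theorem \ref{product} reads as follows.

\begin{thm}[= Corollary \ref{surfaces}]
Let $S_1,\dots,S_r$ be surfaces with nef canonical bundle and $p_g+q>0$. Assume that at most two of them have both $q=0$ and canonical base points. If there are two, assume that one of the two has a finite curvilinear canonical base scheme. Then $D(S_1\times\dots\times S_r)$ is indecomposable.
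\end{thm}

The third concerns Hilbert schemes of points, the analogues for surfaces of the symmetric products of curves. Their indecomposability is known for surfaces without canonical base points \cite{BBOR} and for certain irregular surfaces \cite{Cau}.

\begin{thm}[= Theorem \ref{hilbert}]
Let $S$ be a smooth projective surface.
\begin{enumerate}
\item If the canonical base scheme of $S$ is finite and curvilinear, then $D(S^{[2]})$ is indecomposable.
\item If $q(S)>0$, then $D(S^{[2]})$ is indecomposable if and only if $K_S$ is nef.
\end{enumerate}
\end{thm}

\begin{rem}
Several ingredients come from earlier work. Serre duality and invariance under $\Pic^0$ are used as in \cite{KO,Lin}, and shrinking the base locus step by step is proposed in \cite[Section 3.3]{Lin}. Linearity over the Albanese variety is from \cite{Pir1,Oka}. The use of Picard schemes of thickenings, in Lemmas \ref{rigidity} and \ref{curve}, follows \cite{Pir2,Pir3}. Lemma \ref{iso} is a twisted local form of Kuznetsov's additivity of Hochschild homology \cite{Kuz}. The new step is Proposition \ref{annihilate}, together with its use through the bracket.
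\end{rem}

We do not prove that $\IBs{X}$ is the smallest possible locus. Our results on products and Hilbert schemes also fall short of the following question, which we leave open.

\begin{ques}
Let $S,S_1,\dots,S_r$ be surfaces with nef canonical bundle and $p_g+q>0$. Are $D(S^{[m]})$ and $D(S_1\times\dots\times S_r)$ indecomposable for all $m$ and $r$?
\end{ques}

\begin{notn}
Varieties are smooth, connected and projective over $\mathbb{C}$, points are closed, and $n=\dim X$. We write $D(X)$ for the bounded derived category of coherent sheaves and $\Theta_X$ for the tangent sheaf. Functors on derived categories are derived. An Albanese fiber is a fiber of $\alb\colon X\to\Alb(X)$, regarded as a closed subset. If $q(X)=0$, it is $X$ itself.
\end{notn}

\section{Semi-orthogonal decompositions and polyvector fields}

\subsection{Projection kernels}
Fix a semi-orthogonal decomposition $D(X)=\langle\cA,\cB\rangle$, so that $\Hom(\cB,\cA)=0$. Both components are admissible \cite{BK}. Projecting a classical generator of $D(X)$ \cite{BV} gives classical generators $a_0$ of $\cA$ and $b_0$ of $\cB$. The union $\Supp\cB$ of the supports of the objects of $\cB$ is therefore the closed set $\Supp b_0$, and similarly for $\cA$.

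For $K,K'\in D(X\times X)$ and $E\in D(X)$, put
$$\Phi_K(E)=p_{2*}(K\otimes p_1^*E),\qquad \cE(K,K')=p_{2*}(K^\vee\otimes K').$$
By \cite[Section 3]{Kuz} there is a triangle
\begin{equation}\label{kernels}
P\xrightarrow{\ \epsilon\ }\cO_\Delta\longrightarrow Q\longrightarrow P[1]
\end{equation}
such that $\Phi_P$ and $\Phi_Q$ are the projections to $\cB$ and $\cA$. Its restriction to $\{x\}\times X$ is the projection triangle $b_x\to k(x)\to a_x\to b_x[1]$. In particular $P$ is supported in $X\times\Supp\cB$.

\begin{lem}\label{PQ}
We have $\cE(P,Q)=0$.
\end{lem}

\begin{proof}
Let $P^y$ be the restriction of $P$ to $X\times\{y\}$. For $a\in\cA$ we have $\RHom((P^y)^\vee,a)=\Phi_P(a)|_y=0$, so $(P^y)^\vee\in\cB$. The fiber of $\cE(P,Q)$ at $y$ is $\Phi_Q((P^y)^\vee)|_y$, which is therefore zero.
\end{proof}

\subsection{Line bundles on formal neighborhoods}\label{formal}
Let $T\subset X$ be a closed subset. Write $T_m$ for the subscheme defined by the $m$-th power of its ideal, and $\widehat X_T$ for the formal completion. Let $\Pic^0(\widehat X_T)$ be the group of line bundles $L$ on $\widehat X_T$ such that $L|_{T_m}\in\Pic^0(T_m)$ for all $m$.

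The category $D_T(X)$ of complexes supported in $T$ is the bounded derived category of coherent sheaves supported in $T$. Hence each of its objects is a pushforward from some $T_m$, and $-\otimes L$ is an autoequivalence of $D_T(X)$. It commutes with tensoring by objects of $D(X)$.

Now fix $t\in\Alb(X)$ and put
$$T=\Supp\cB\cap\alb^{-1}(t),\qquad \kappa=\alb^*k(t).$$
Near $\alb^{-1}(t)$, the object $\kappa$ is the Koszul complex of a system of local parameters at $t$.

\begin{lem}\label{rigidity}
For $b\in\cB$ and $L\in\Pic^0(\widehat X_T)$, we have $(b\otimes\kappa)\otimes L\in\cB$.
\end{lem}

\begin{proof}
By \cite[Theorem 3.9]{KO}, $\cA$ is invariant under tensoring by $\Pic^0(X)$. So $\alb_*(b^\vee\otimes a_0)$ has no cohomology after any twist by $\Pic^0(\Alb(X))$. It vanishes, because the Fourier--Mukai transform is an equivalence \cite{Muk}. Hence $\RHom(b\otimes\kappa,a_0)=0$, and $b\otimes\kappa$ lies in $\cB_T:=\cB\cap D_T(X)$.

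The local parameters at $t$ act nilpotently on any $b'\in\cB_T$. So $b'$ lies in the thick subcategory generated by $b'\otimes\kappa$. It follows that $b_0\otimes\kappa$ classically generates $\cB_T$. Write $b_0\otimes\kappa=i_*e$, where $i\colon T_m\to X$.

The images of $\Pic^0(T_{m'})\to\Pic^0(T_m)$ are closed connected subgroups, and they stabilize to a subgroup $G_m$ for $m'\gg m$. The maps $G_{m+1}\to G_m$ are surjective, so $G_m$ is the image of $\Pic^0(\widehat X_T)$. By semicontinuity, the set
$$G'=\{N\in G_m:\ \RHom(i_*(e\otimes N),a_0)=0\}$$
is open, and it contains the identity. If $L|_{T_m}\in G'$, then $-\otimes L$ sends the generator of $\cB_T$ into $\cB_T$, so $\cB_T\otimes L\subset\cB_T$. Since $G_m$ is connected, $G'\cdot G'=G_m$. Thus every element of $\Pic^0(\widehat X_T)$ is a product of two line bundles with this property.
\end{proof}

\subsection{The annihilator of a complex}
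Let $U=\Spec R$ be an affine open subset of $X$. The algebra $\Lambda(U)=\bigoplus_k\Gamma(U,\bigwedge^k\Theta_X)$ carries the Schouten bracket. This bracket has degree $-1$, is a graded derivation in each variable, and satisfies $[\xi,f]=\pm\iota_{df}\xi$ for a function $f$. A graded ideal $J$ is \emph{involutive} if $[J,J]\subset J$.

The Hochschild--Kostant--Rosenberg theorem identifies $\Lambda(U)$ with $HH^*(R)=\Ext^*_{R\otimes R}(R,R)$. Up to signs, it matches the wedge product with the cup product and the Schouten bracket with the Gerstenhaber bracket. For a bounded complex $M$ of $R$-modules, the functor $-\otimes_RM$ gives the characteristic homomorphism
$$\chi_M\colon\Lambda(U)\longrightarrow\Ext^*_R(M,M).$$
Its kernel is a graded ideal, which we denote by $\Ann(M)$.

\begin{lem}\label{involutive}
The ideal $\Ann(M)$ is involutive.
\end{lem}

\begin{proof}
We use the exact sequence of a one-point extension \cite{Hap,Kel}. Consider the dg category with two objects $0,1$ and
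$$\Hom(0,0)=\mathbb{C},\quad\Hom(1,1)=R,\quad\Hom(0,1)=M,\quad\Hom(1,0)=0.$$
Restriction of Hochschild cochains to a full subcategory commutes with the differential and the bracket. So the cochains that restrict to zero on the object $0$ form a subcomplex $C'$ closed under the bracket. The restriction $\rho\colon C'\to C^*(R,R)$ to the object $1$ is surjective and preserves the bracket.

With normalized cochains and $\bar R=R/\mathbb{C}$, the kernel of $\rho$ is the bar complex
$$\prod_{j\geq0}\Hom_{\mathbb{C}}(\bar R^{\otimes j}\otimes M,M)[-j-1],$$
which computes $\RHom_R(M,M)[-1]$. The connecting map sends a cocycle $f$ to the cochain $(r_1,\dots,r_k,m)\mapsto\pm f(r_1,\dots,r_k)m$, so it is $\pm\chi_M$. Hence $\Ann(M)$ is the image of $H^*(\rho)$, and this image is closed under the bracket.
\end{proof}

\section{General theory of the involutive base locus}

\subsection{Definition of the locus}
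Let $T\subset X$ be closed. A \emph{twisted $p$-form along $T$} is a section
$$\eta\in H^0(\widehat X_T,\Omega^p_X\otimes L),\qquad L\in\Pic^0(\widehat X_T),\quad 0\leq p\leq n.$$
For $z\in T$, let $\Lambda_z=\widehat\cO_{X,z}\otimes\bigwedge^*\Theta_{X,z}$ be the algebra of formal polyvector fields at $z$, with its Schouten bracket. We have $\Omega^p_X=\bigwedge^{n-p}\Theta_X\otimes\omega_X$. After choosing a generator of $\omega_X\otimes L$ at $z$, the germ of $\eta$ thus becomes an element $\xi_\eta\in\Lambda_z^{n-p}$. It is well defined up to a unit.

\begin{defn}\label{defibs}
Let $I_z(T)\subset\Lambda_z$ be the smallest involutive ideal that contains $\xi_\eta$ for all twisted forms $\eta$ along $T$. Put
\begin{align*}
\sI(T)&=\{z\in T:\ 1\notin I_z(T)\},\\
\sP(T)&=\{z\in T:\ \text{every twisted $n$-form along $T$ vanishes at }z\}.
\end{align*}
We call $T$ \emph{persistent} if $\sI(T)=T$. The \emph{involutive base locus} $\IBs{X}$ is the union of the persistent closed subsets that are contained in an Albanese fiber.
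\end{defn}

Clearly $\sI(T)\subset\sP(T)$ and $\sP(X)=\PBs{X}$. If $T\subset T'$, then twisted forms along $T'$ restrict to twisted forms along $T$. Hence $\sI(T)\subset\sI(T')$ and $\sP(T)\subset\sP(T')$. In particular,
\begin{equation}\label{shrink}
T\text{ persistent and }T\subset T'\quad\Longrightarrow\quad T\subset\sI(T')\subset\sP(T').
\end{equation}
Taking $T'=X$ gives $\IBs{X}\subset\PBs{X}$.

\subsection{Twisted forms annihilate the small component}
In this subsection $T=\Supp\cB\cap\alb^{-1}(t)$ and $\kappa$ are as in Section \ref{formal}. For $E\in D(X)$ and $L\in\Pic^0(\widehat X_T)$, write
$$\mathbb{H}^k_L(E)=\mathbb{H}^k(\widehat X_T,\widehat E\otimes\omega_X\otimes L),$$
where $\widehat E$ is the completion of $E$. Composition with $\epsilon$ gives two morphisms
$$\cE(\cO_\Delta,P)\xrightarrow{\ u\ }\cE(\cO_\Delta,\cO_\Delta)\xrightarrow{\ v\ }\cE(P,\cO_\Delta).$$
The middle term is isomorphic to $\bigoplus_k\bigwedge^k\Theta_X[-k]$ by the global Hochschild--Kostant--Rosenberg theorem \cite{Yek}.

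\begin{lem}\label{iso}
The map $\mathbb{H}^k_L(v\circ u)$ is an isomorphism for all $k$ and all $L\in\Pic^0(\widehat X_T)$.
\end{lem}

\begin{proof}
The morphism $v\circ u$ also factors as $\cE(\cO_\Delta,P)\to\cE(P,P)\to\cE(P,\cO_\Delta)$. The second arrow is an isomorphism by \eqref{kernels} and Lemma \ref{PQ}. The cone of the first is $\cN[1]$, where $\cN=\cE(Q,P)$. So we must show that $\mathbb{H}^*_L(\cN)=0$.

The complex $\cN$ is a pushforward from a thickening of $\Supp\cB$. The completion of this thickening along $T$ is a proper formal scheme over $\widehat\cO_{\Alb(X),t}$. Hence the groups $\mathbb{H}^k_L(\cN)$ are finitely generated over this ring \cite[3.4.2]{EGA}. By Nakayama's lemma it suffices to prove the vanishing after tensoring with the Koszul complex $\kappa$. That is, we must show that
$$K=(Q^\vee\otimes P\otimes p_2^*(\kappa\otimes\omega_X))\otimes p_2^*L\in D(X\times X)$$
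has no cohomology. The twist by $p_2^*L$ makes sense because the complex in parentheses is a pushforward from some $X\times T_m$.

By base change and Serre duality, the fiber of $p_{1*}K$ at $x$ is
$$\RHom(a_x,(b_x\otimes\kappa)\otimes L\otimes\omega_X)\cong\RHom((b_x\otimes\kappa)\otimes L,a_x)^\vee[-n].$$
This is zero by Lemma \ref{rigidity}. So $p_{1*}K=0$.
\end{proof}

For $z\in T$, choose an affine neighborhood $U$ of $z$, and let $J_z\subset\Lambda_z$ be the ideal generated by $\Ann(b_0|_U)$.

\begin{prop}\label{annihilate}
The ideal $J_z$ is proper and involutive. Moreover:
\begin{enumerate}
\item If $\Supp\cB\neq X$, then $\xi_\eta\in J_z$ for every twisted form $\eta$ along $T$. In particular $T$ is persistent.
\item If $\Supp\cA=\Supp\cB=X$, then $\xi_\eta=0$ for every twisted $n$-form $\eta$ along $T$.
\end{enumerate}
\end{prop}

\begin{proof}
The ideal $J_z$ is involutive by Lemma \ref{involutive} and the Leibniz rule. A function in $\Ann(b_0|_U)$ kills the cohomology sheaves of $b_0|_U$, so it vanishes at $z\in\Supp b_0$. Hence $J_z$ is proper.

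Write $\cH^k$ for the $k$-th cohomology sheaf, and let $\cK^k\subset\bigwedge^k\Theta_X$ be the kernel of $\cH^k(v)$. A section of $\cK^k$ over $U$ is a morphism $\xi\colon\cO_\Delta\to\cO_\Delta[k]$ on $X\times U$ with $\xi\circ\epsilon=0$. Apply these morphisms of kernels to $b_0$. The morphism $\epsilon$ induces an isomorphism $\Phi_P(b_0)\to b_0$, and $\xi$ induces $\chi_{b_0|_U}(\xi)$. Therefore
\begin{equation}\label{KAnn}
\Gamma(U,\cK^k)\subset\Ann(b_0|_U).
\end{equation}

We claim that if $\cH^k(u)=0$, then $\xi_\eta\in J_z$ for every twisted $(n-k)$-form $\eta$. Let $\eta$ have values in $L$. It defines a class $\tilde\eta\in\mathbb{H}^k_L(\cE(\cO_\Delta,\cO_\Delta))$ through the summand $\bigwedge^k\Theta_X[-k]$. By Lemma \ref{iso}, we have $v(\tilde\eta)=v(u(g))$ for some $g\in\mathbb{H}^k_L(\cE(\cO_\Delta,P))$. Now pass from hypercohomology to global sections of the $k$-th cohomology sheaves. The class $\tilde\eta$ goes to $\eta$, and $u(g)$ goes to zero. Hence $\cH^k(v)(\eta)=0$. Since completion is exact, $\eta$ is a section of $\widehat{\cK^k}\otimes\omega_X\otimes L$. The claim follows from \eqref{KAnn}.

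(1) The complex $\cE(\cO_\Delta,P)$ is supported in $\Supp\cB$, so its cohomology sheaves are torsion. As $\bigwedge^k\Theta_X$ is locally free, $\cH^k(u)=0$ for all $k$. The claim gives $I_z(T)\subset J_z\neq\Lambda_z$ for every $z\in T$.

(2) Suppose that $\cH^0(u)\neq0$. Its target is $\cO_X$, so it is surjective on some nonempty affine open set $U'$. This means that $\epsilon$ has a section on $X\times U'$. For $x\in U'$, the morphism $k(x)\to a_x$ is then zero on $U'$, hence zero. It corresponds to the identity under $\Hom(a_x,a_x)\cong\Hom(k(x),a_x)$, so $a_x=0$. Thus $k(x)\in\cB$ and $x\notin\Supp\cA$, a contradiction.

So $\cH^0(u)=0$, and the function $\xi_\eta$ lies in $J_z$. But $J_z$ is zero in degree zero, because $b_0$ has full support.
\end{proof}

\begin{thm}\label{main}
Let $Z=\IBs{X}$. Every semi-orthogonal decomposition $D(X)=\langle\cA,\cB\rangle$ satisfies one of the following.
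\begin{enumerate}
\item $\cB$ is supported in $Z$, and $k(x)\in\cA$ for all $x\notin Z$.
\item $\cA$ is supported in $Z$, and $k(x)\in\cB$ for all $x\notin Z$.
\end{enumerate}
In particular, $D(X)$ is indecomposable if $\IBs{X}=\varnothing$.
\end{thm}

\begin{proof}
Suppose first that both components have full support, and let $F$ be an Albanese fiber. By Proposition \ref{annihilate}(2), every nonzero $\xi_\eta$ along $F$ has positive degree. The polyvector fields of positive degree form a proper involutive ideal, so $F$ is persistent. Thus $Z=X$ and there is nothing to prove.

Otherwise one component $\cC$ has proper support. Apply Proposition \ref{annihilate}(1) to $D(X)=\langle\cC^\perp,\cC\rangle$. The intersection of $\Supp\cC$ with each Albanese fiber is persistent, so $\Supp\cC\subset Z$. For $x\notin Z$, the sheaf $k(x)$ is left and right orthogonal to $\cC$, so it lies in the other component.
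\end{proof}

\subsection{Removing base points}
By \eqref{shrink}, we can bound a persistent set step by step. We give three ways of doing so. The first is where the bracket enters.

\begin{lem}\label{bracket}
Let $J\subset\Lambda_z$ be an involutive ideal, and let $x_1,\dots,x_c$ be part of a system of formal coordinates at $z$. Assume that $J$ contains $x_1,\dots,x_{c-1}$ and a power of $x_c$. Assume also that $J$ contains $\xi_\eta$, where $\eta$ is a twisted $(n-c)$-form such that $\eta\wedge dx_1\wedge\dots\wedge dx_c$ does not vanish at $z$. Then $1\in J$.
\end{lem}

\begin{proof}
The assumption on $\eta$ says that $h=\xi_\eta(dx_1,\dots,dx_c)$ is a unit. If $x_c^m\in J$ with $m\geq1$, then $J$ contains
$$[[\cdots[\xi_\eta,x_1],\dots,x_{c-1}],x_c^m]=\pm\, m\,h\,x_c^{m-1}.$$
We conclude by descending induction on $m$.
\end{proof}

\begin{rem}
The assumption that $J$ contains $c-1$ of the coordinates cannot be dropped. In dimension two, with maximal ideal $\mathfrak m$, the ideal $\mathfrak m^2\oplus\mathfrak m\Lambda_z^1\oplus\Lambda^2_z$ is proper and involutive. This is the reason for the curvilinear hypothesis in Section 4.
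\end{rem}

\begin{thm}\label{divisor}
Let $\cB\subset D(X)$ be an admissible subcategory with $\Supp\cB\neq X$, and let $Y\subset\Supp\cB$ be a prime divisor. For every $L\in\Pic^0(X)$, every section of $\Omega^{n-1}_X\otimes L$ pulls back to zero on the smooth locus of $Y$.
\end{thm}

\begin{proof}
Near a general point $z\in Y$, the set $\Supp b_0$ is the zero set of a coordinate $x_1$. So $J_z$ contains a power of $x_1$. By Proposition \ref{annihilate}, $J_z$ is a proper involutive ideal containing $\xi_\eta$ for each such section $\eta$. Lemma \ref{bracket} with $c=1$ shows that $\eta\wedge dx_1$ vanishes at $z$.
\end{proof}

\begin{lem}\label{curve}
Let $\Gamma\subset X$ be a closed subset of dimension at most one, with $K_X\cdot C\geq0$ for every curve $C\subset\Gamma$. For every finite set $\Sigma\subset\Gamma$, there is a twisted $n$-form along $\Gamma$ that vanishes at no point of $\Sigma$. In particular $\sP(\Gamma)=\varnothing$.
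\end{lem}

\begin{proof}
On each irreducible curve $C_i\subset\Gamma$, choose a smooth point $z_i$ of $\Gamma$ outside $\Sigma$. Choose a regular function $f_i$ on a neighborhood of $z_i$ in $X$ whose restriction to $\Gamma$ has a simple zero at $z_i$ and no other zero. The equations $f_i$ near $z_i$ and $1$ on $\Gamma\setminus\{z_i\}$ define an effective Cartier divisor $D_i$ on $\widehat X_\Gamma$.

Put $D=\sum_i(K_X\cdot C_i)D_i$ and $L=\cO(D)\otimes\omega_X^{-1}$. Then $L$ has degree zero on every $C_i$. On a proper scheme of dimension at most one, this condition characterizes $\Pic^0$ \cite[Section 9.2, Corollary 13]{BLR}. So $L\in\Pic^0(\widehat X_\Gamma)$, and the canonical section of $\cO(D)=\omega_X\otimes L$ is the required form.
\end{proof}

\begin{lem}\label{box}
Let $T_i\subset X_i$ be closed subsets and $z_i\in T_i$, for $i=1,2$. Assume $z_2\notin\sP(T_2)$.
\begin{enumerate}
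\item If $z_1\notin\sP(T_1)$, then $(z_1,z_2)\notin\sP(T_1\times T_2)$.
\item If $z_1\notin\sI(T_1)$, then $(z_1,z_2)\notin\sI(T_1\times T_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be a twisted form of top degree along $T_2$ with $s(z_2)\neq0$. For every twisted form $\eta$ along $T_1$, the product $p_1^*\eta\wedge p_2^*s$ is a twisted form along $T_1\times T_2$. This gives (1).

Up to a unit, the polyvector field of $p_1^*\eta\wedge p_2^*s$ is the image of $\xi_\eta$ under the inclusion $\Lambda_{z_1}\to\Lambda_{(z_1,z_2)}$. This inclusion preserves products and brackets. So it maps $I_{z_1}(T_1)$ into $I_{(z_1,z_2)}(T_1\times T_2)$, which gives (2).
\end{proof}

\section{Examples}

\subsection{Varieties with small Albanese fibers}

\begin{thm}\label{albanese}\
\begin{enumerate}
\item If $K_X$ is nef and $\PBs{X}$ meets every Albanese fiber in dimension at most one, then $\IBs{X}=\varnothing$.
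\item If all Albanese fibers have dimension at most one, then $D(X)$ is indecomposable if and only if $K_X$ is nef.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A persistent subset of an Albanese fiber lies in $\PBs{X}$, so it has dimension at most one. It is empty by Lemma \ref{curve}.

(2) If $K_X$ is nef, apply (1) and Theorem \ref{main}. Otherwise, let $f\colon X\to Y$ be the contraction of a $K_X$-negative extremal ray. The ray is spanned by a rational curve, so every curve contracted by $f$ is contracted by $\alb$. Hence the fibers of $f$ have dimension at most one. By \cite{And} and \cite[Theorem 1.2]{Wis}, $Y$ is then smooth, and $f$ is a conic bundle or the blow-up of a smooth center of codimension two. In both cases $Rf_*\cO_X=\cO_Y$, so $f^*D(Y)$ is a nonzero admissible subcategory. It is not all of $D(X)$, since it contains no ample line bundle.
\end{proof}

Part (1) contains the criteria of \cite[Theorem 1.7]{Oka} and \cite[Corollary 7.4]{Pir2}. Part (2) fails for fibers of dimension two, as the product of an Enriques surface and an elliptic curve shows. For threefolds we obtain the following.

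\begin{cor}
Let $X$ be a threefold with $K_X$ nef and $\PBs{X}\neq X$. If $D(X)$ is decomposable, then $\PBs{X}$ contains a prime divisor $Y$ such that $\alb(Y)$ is a point and all sections of $\Omega^2_X\otimes L$, for $L\in\Pic^0(X)$, pull back to zero on the smooth locus of $Y$.
\end{cor}

\begin{proof}
One nonzero component is supported in $\PBs{X}$. By Proposition \ref{annihilate}, its support meets some Albanese fiber in a nonempty persistent set. This set contains a surface $Y$ by Lemma \ref{curve}. Apply Theorem \ref{divisor}.
\end{proof}

\subsection{Derived categories of products}
The \emph{paracanonical base scheme} of a variety $V$ is the subscheme defined by all sections of all $\omega_V\otimes L$, for $L\in\Pic^0(V)$. The next theorem extends \cite[Theorem 3.9]{Lin}, where every factor has empty paracanonical base locus.

\begin{thm}\label{product}
Let $X=V\times W\times Y_1\times\dots\times Y_r$, where any factor may be a point. Assume the following.
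\begin{enumerate}
\item The paracanonical base scheme of $V$ is finite and curvilinear, possibly empty.
\item $K_W$ is nef, and $\PBs{W}$ meets every Albanese fiber of $W$ in dimension at most one.
\item For each $i$, either $\PBs{Y_i}=\varnothing$, or $K_{Y_i}$ is nef and the Albanese fibers of $Y_i$ have dimension at most one.
\end{enumerate}
Then $\IBs{X}=\varnothing$, and $D(X)$ is indecomposable.
\end{thm}

\begin{proof}
Let $d=\dim V$. At a base point of $V$, the base ideal is $(x_1,\dots,x_{d-1},x_d^m)$ in suitable coordinates. Lemma \ref{bracket}, with $c=d$ and the $0$-form $\eta=1$, shows that $\sI(V)=\varnothing$.

An Albanese fiber of $X$ is contained in $V\times F_W\times F_Y$, where $F_W$ is an Albanese fiber of $W$ and $F_Y$ is a product of Albanese fibers of the $Y_i$. We have $\sP(F_Y)=\varnothing$ by Lemmas \ref{curve} and \ref{box}(1). Put $\Gamma=F_W\cap\PBs{W}$. The same lemmas give
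$$\sP(F_W\times F_Y)\subset\Gamma\times F_Y,\qquad\sP(\Gamma\times F_Y)=\varnothing.$$
By Lemma \ref{box}(2),
$$\sI(V\times F_W\times F_Y)\subset V\times\Gamma\times F_Y,\qquad\sI(V\times\Gamma\times F_Y)=\varnothing.$$
Applying \eqref{shrink} twice, we see that every persistent subset of the fiber is empty.
\end{proof}

\begin{cor}\label{surfaces}
Let $S_1,\dots,S_r$ be surfaces with nef canonical bundle and $p_g+q>0$. Assume that at most two of them have both $q=0$ and canonical base points. If there are two, assume that one of the two has a finite curvilinear canonical base scheme. Then $D(S_1\times\dots\times S_r)$ is indecomposable.
\end{cor}

\begin{proof}
A factor with $q>0$, or without canonical base points, satisfies condition (3) of Theorem \ref{product}. A factor with $q=0$ has $p_g>0$, so it satisfies (2). If its canonical base scheme is finite and curvilinear, it also satisfies (1).
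\end{proof}

\begin{eg}\label{weighted}
Let $d\geq2$ be even, and let $V$ be a general hypersurface of degree $2d+6$ in $\mathbb{P}(1^d,2,d+3)$. It misses the two singular points of the ambient space and is smooth of dimension $d$. We have $q(V)=0$, $\omega_V=\cO(1)$ and $K_V^d=1$. The $d$ coordinates of weight one cut out the canonical base scheme, which is a single reduced point $o$. For $X=V\times V$ we get
$$T:=\PBs{X}=(\{o\}\times V)\cup(V\times\{o\}),$$
while $\IBs{X}=\varnothing$ by Theorem \ref{product}.

Forms of top degree alone do not give this, since $\sP(T)=T$. To see it, let $s$ be a twisted $2d$-form along $T$, and let $o_m$ be the $m$-th thickening of $o$ in $V$. The scheme $V\times o_m$ has $H^1(\cO)=0$, so its $\Pic^0$ is trivial. The restriction of $s$ to it therefore lies in $H^0(V,\omega_V)\otimes\cO_{o_m}$, and vanishes on $\{o\}\times o_m$. This holds for all $m$, so $s$ vanishes on $\{o\}\times V$. By symmetry it vanishes on $T$.
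\end{eg}

\subsection{Derived categories of Hilbert squares}
Let $S$ be a surface and $X=S^{[2]}$. The universal subscheme $\Xi\subset X\times S$ is finite and flat over $X$. Pulling back from $S$ to $\Xi$ and taking the norm sends a line bundle $M$ with a section $s$ to a line bundle $\Nm(M)$ with a section $\Nm(s)$. The section $\Nm(s)$ is nonzero at $\zeta\in X$ exactly when $s$ has no zero on $\Supp\zeta$. The Hilbert--Chow morphism is crepant, so $\Nm(\omega_S)\cong\omega_X$. The norm is multiplicative and commutes with base change, so it preserves $\Pic^0$.

For a closed subset $\Gamma\subset S$, let $H_\Gamma\subset X$ be the closed set of subschemes supported in $\Gamma$.

\begin{lem}\label{norm}
If $\dim\Gamma\leq1$ and $K_S\cdot C\geq0$ for all curves $C\subset\Gamma$, then $\sP(H_\Gamma)=\varnothing$.
\end{lem}

\begin{proof}
Let $\zeta\in H_\Gamma$. Lemma \ref{curve} gives $L\in\Pic^0(\widehat S_\Gamma)$ and a section $s$ of $\omega_S\otimes L$ with no zero on $\Supp\zeta$. Over each thickening of $H_\Gamma$, the scheme $\Xi$ maps to a thickening of $\Gamma$. So $\Nm(L)\in\Pic^0(\widehat X_{H_\Gamma})$ is defined, and $\Nm(s)$ is a twisted $4$-form along $H_\Gamma$ that does not vanish at $\zeta$.
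\end{proof}

\begin{thm}\label{hilbert}
Let $S$ be a smooth projective surface.
\begin{enumerate}
\item If the canonical base scheme of $S$ is finite and curvilinear, then $D(S^{[2]})$ is indecomposable.
\item If $q(S)>0$, then $D(S^{[2]})$ is indecomposable if and only if $K_S$ is nef.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ be a persistent subset of an Albanese fiber of $X=S^{[2]}$. By \eqref{shrink} and Theorem \ref{main}, indecomposability follows if every such $T$ lies in some $H_\Gamma$ as in Lemma \ref{norm}.

(1) Let $B=\Bs{\omega_S}$. We show that $\sI(X)\subset H_B$. If $\Supp\zeta$ misses $B$, then $\Nm(s)$ is nonzero at $\zeta$ for general $s\in H^0(S,\omega_S)$, so $\zeta\notin\sI(X)$.

It remains to consider $\zeta=\{o,y\}$ with $o\in B$ and $y\notin B$. The completion of $X$ at $\zeta$ is that of $S\times S$ at $(o,y)$, and $\Nm(s)$ corresponds to $s\boxtimes s$. The sections $s$ with $s(y)\neq0$ span $H^0(S,\omega_S)$. Hence $I_\zeta(X)$ contains the base ideal $(x_1,x_2^m)$ of the first factor at $o$.

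For such an $s$, the form $p_1^*s+p_2^*s$ induces a holomorphic $2$-form $\eta$ on $X$ \cite[Section 6]{Bea}. The form $\eta\wedge dx_1\wedge dx_2=p_2^*s\wedge dx_1\wedge dx_2$ does not vanish at $\zeta$. By Lemma \ref{bracket}, $\zeta\notin\sI(X)$.

(2) If $K_S$ is not nef, then $S$ is a blow-up or a $\mathbb{P}^1$-bundle, so $D(S)$ has a nontrivial decomposition $\langle\cA,\cB\rangle$. By \cite{Kos}, it induces a decomposition of $D(S^{[2]})$ with the symmetric squares of $\cA$ and $\cB$ among its components.

Now let $K_S$ be nef. Put $B=\PBs{S}$, and let $\alpha$ be the Albanese morphism of $S$. By \cite[Theorem 1.5]{Cau}, $B$ is the support of the cokernel of the map of sheaves $\alpha^*\alpha_*\omega_S\to\omega_S$, where the functors are not derived. Away from finitely many points of its image, $\alpha$ is either finite, or a smooth family of curves of positive genus. In both cases $\omega_S$ is relatively generated there. Hence $\alpha(B)$ is finite.

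Choose finitely many nonzero sections $s_i$ of line bundles $\omega_S\otimes L_i$, with $L_i\in\Pic^0(S)$, whose zero sets $D_i$ have intersection $B$. Put $D=\bigcup_iD_i$. Let $\zeta\in T$ have associated cycle $x+y$. The sum $\alpha(x)+\alpha(y)$ takes a constant value $t$ on $T$, since $T$ lies in an Albanese fiber.

Every $\Nm(s_i)$ vanishes at $\zeta$, so every $D_i$ contains $x$ or $y$. If $y\notin D$, it follows that $x\in B\subset D$ and $\alpha(y)\in t-\alpha(B)$. The same holds with $x$ and $y$ exchanged. Therefore $T\subset H_\Gamma$ for
$$\Gamma=D\cup\alpha^{-1}(t-\alpha(B)).$$
This set has dimension at most one, because $\alpha$ is not constant.
\end{proof}

\end{document}
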